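\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mres}{\mathcal{M}_{\mathrm{res}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[NLS on bounded domains below the energy space]{Global well-posedness below the energy space for nonlinear Schr\"odinger equations on bounded planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defocusing Schr\"odinger equation with odd power $p\ge3$, on a smooth bounded planar domain or any compact surface with boundary, is globally well-posed in $H^s$ for $\max\{2/3,1-1/(p-1)\}<s<1$. This matches the known local theory. We also bound the growth of higher Sobolev norms by $t^{s-1+\epsilon}$.
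\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a smooth compact Riemannian surface with boundary, the model case being a bounded domain in the plane. We study the defocusing equation
\begin{equation}\label{nls}\tag{NLS}
iu_t+\Delta_gu=F(u),\qquad F(u)=|u|^{p-1}u,
\end{equation}
where $p\ge3$ is odd and $\Delta_g$ carries Dirichlet or Neumann conditions. The data belong to $H^s$, the domain of $(1-\Delta_g)^{s/2}$. Brezis and Gallouet \cite{BG} solved the cubic problem in $H^2$, and Anton \cite{Anton} treated all powers in $H^1$. The Strichartz estimates of Blair, Smith and Sogge \cite{BSS08,BSS12} give local well-posedness for
$$
s>s_p:=\max\left\{\frac23,\ 1-\frac1{p-1}\right\}
$$
(see also \cite{Jiang} for $p=3$).

For $s=1$, these solutions are global because mass and energy are conserved. Without boundary, the cubic equation is also known to have global solutions of infinite energy: see \cite{CKSTT02,Dodson} for the plane, \cite{Bourgain,HK} for the torus, and the work of Hani \cite{Hani} for closed surfaces and $s>2/3$. To our knowledge, no global result below $H^1$ is available on a general domain, for any $p$. The argument of \cite{Hani} uses the fact that waves of frequency $N$ satisfy the Euclidean Strichartz estimates for a time $1/N$. In a strictly convex domain this is false, because of whispering gallery modes \cite{Ivanovici}.

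Here we close the gap between the local and the global theory. We follow the strategy proposed by Correia \cite{Correia} for the quartic Korteweg-de Vries equation. The modified energy is corrected only outside a sublevel set of the resonance function, and the remaining term is estimated through the geometry of that set. In our case, this geometry forces the waves to cross transversally, and transversality survives the presence of a boundary.

\begin{thm}\label{thm:main}
Let $\partial\Omega\ne\emptyset$ and $s_p<s<1$. Then \eqref{nls} is globally well-posed in $H^s$, and
\begin{equation}\label{eq:main}
\|u(t)\|_{H^s}\le C(\eta,\|u_0\|_{H^s})(1+|t|)^\eta\quad\text{for every }\ \eta>\frac{s(1-s)}{1-(p-1)(1-s)}.
\end{equation}
\end{thm}

The same estimates apply above the energy space, where we also allow the boundary to be empty.

\begin{thm}\label{thm:growth}
Let $1<s<3$, or let $s>1$ and $\partial\Omega=\emptyset$. If $u_0\in H^s$, then the solution of \eqref{nls} is global in $H^s$ and
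$$
\|u(t)\|_{H^s}\le C(\eta,\|u_0\|_{H^s})(1+|t|)^\eta\quad\text{for every }\ \eta>s-1.
$$
\end{thm}

For integer $s$, Planchon, Tzvetkov and Visciglia \cite{PTV} obtained $\eta>2(s-1)$ on a general closed surface, $\eta>\frac43(s-1)$ on the sphere and $\eta>s-1$ on the flat torus (see \cite{Zhong} for earlier work on $p=3$). Thus the exponent of the torus is valid in every geometry.

\begin{nb}
For $p=3$, we prove the bound \eqref{eq:main} for $H^2$ solutions whenever $1/2<s<1$. The restriction $s>2/3$ comes only from the local theory, which we do not claim to be optimal.
\end{nb}

\section{Description of the method}\label{sec:method}

Fix $s>1-\frac1{p-1}$, $s\neq1$, and an integer $\kappa\ge3$ with $\kappa>s$. If $\partial\Omega\ne\emptyset$, we take $\kappa=3$. Set
$$
n=p+1,\qquad \beta=(p-1)\max\{1-s,0\}<1,
$$
and let $0<\epsilon<1-\beta$ be arbitrary. Implicit constants may depend on $\Omega$, $p$, $s$ and $\epsilon$.

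We use the $I$-method of \cite{CKSTT02} in the spectral form of \cite{Hani}. For $s>1$ the multiplier is increasing, as in \cite{Sohinger}. Let $D=\sqrt{-\Delta_g}$ and let $N\gg1$ be dyadic. Put $m(\mu)=m_0(\mu/N)$, where $m_0$ is smooth and monotone, equal to $1$ on $[0,1]$ and to $\mu^{s-1}$ on $[2,\infty)$. Define
$$
I=m(D),\qquad P=\mathbf 1_{[0,N)}(D),\qquad f(\mu)=m(\mu)^2\mu^2,\qquad \|u\|_I^2=\|u\|_{L^2}^2+\|DIu\|_{L^2}^2.
$$

Let $\pi_\mu$ be the projector onto the eigenvalue $\mu$ of $D$. We say that $\mu$ has \emph{size} $R\in\{1,2,4,\dots\}$ if $\mu\in[R,2R)$, or $\mu\in[0,2)$ when $R=1$, and we write $\Pi_R$ for the corresponding projector. With $u^{+1}=u$, $u^{-1}=\bar u$ and $\iota_j=(-1)^{j+1}$, set
$$
\Lambda(M;u_1,\dots,u_n)=\sum_{\mu_1,\dots,\mu_n}M(\mu_1,\dots,\mu_n)\int_\Omega\prod_{j=1}^n(\pi_{\mu_j}u_j)^{\iota_j},\qquad \Phi=\sum_{j=1}^n\iota_j\mu_j^2,
$$
and $\Lambda(M;u)=\Lambda(M;u,\dots,u)$. A \emph{block} is the finite set of all $(\mu_1,\dots,\mu_n)$ with prescribed sizes, and sums are taken block by block. The sizes in decreasing order are denoted by $N_1\ge\dots\ge N_n$. When working on a single block, we permute the indices, together with the signs $\iota_j$, so that $\mu_j$ has size $N_j$.

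Our first modified energy is
$$
E_1(u)=\frac12\|u\|_I^2+\frac1n\int_\Omega|Pu|^n.
$$
Call a solution \emph{regular} if it lies in $C_tH^s$ when $s>1$, and in $C_tH^2$ when $s<1$. For regular solutions, the sums in the next two computations converge absolutely, by \eqref{eq:product} and Lemma \ref{lem:mult} below. Using the equation and symmetrizing, we find
$$
\frac{dE_1}{dt}=\frac in\Lambda(\cM;u)+\im\int_\Omega F(u)\overline{PF(Pu)},\qquad \cM=\mathbf 1_{N_1\ge N}\sum_{j=1}^n\iota_jf(\mu_j).
$$
The multiplier $\cM$ does not vanish on $\{\Phi=0\}$, so the first term cannot be removed completely. As in \cite{Correia}, we remove it where $|\Phi|\gtrsim K$. Resonant cutoffs of this kind go back to \cite{Bourgain,CKSTT08}. Our threshold depends on the block:
$$
K=\varepsilon_0N_3^2,\qquad\varepsilon_0=\frac1{1000n}.
$$
Take an even $\chi\in C_c^\infty(-1,1)$ which equals $1$ near the origin, and let
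$$
E_2=E_1+\frac1n\Lambda(\sigma;u),\qquad\sigma=\frac{\cM}{\Phi}\big(1-\chi(\Phi/K)\big),\qquad\Mres=\cM\,\chi(\Phi/K).
$$
The linear flow contributes $-i\Lambda(\sigma\Phi;u)$ to the derivative of $\Lambda(\sigma;u)$. Hence
$$
\frac{dE_2}{dt}=\frac in\Lambda(\Mres;u)+\mathcal R,\qquad
\mathcal R=\im\int_\Omega F(u)\overline{PF(Pu)}+\frac1n\sum_{j=1}^n\Lambda(\sigma;u,\dots,-iF(u),\dots,u),
$$
with $-iF(u)$ in the $j$-th position. The correction and the remainder are estimated at a fixed time.

\begin{lem}[Size of the correction]\label{lem:corr}
We have $|\Lambda(\sigma;u)|\lesssim N^{-2+\epsilon}\|u\|_I^{p+1}$.
\end{lem}

\begin{lem}[The higher-order terms]\label{lem:higher}
We have $|\mathcal R|\lesssim N^{-2+\epsilon}\|u\|_I^{2p}$.
\end{lem}

Most of the work goes into the resonant term.

\begin{lem}[The resonant term]\label{lem:res}
Let $u$ be a regular solution on $[0,T]$ with $\|u(t)\|_I\le A$, where $A^{p-1}\le N^{1-\epsilon}$. Then
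$$
\int_0^T|\Lambda(\Mres;u)|\,dt\lesssim(1+T)N^{-1+\epsilon}A^{p+1}.
$$
\end{lem}

Under the same hypotheses, the three lemmas give
\begin{equation}\label{eq:almost}
\sup_{t\in[0,T]}|E_1(u(t))-E_1(u(0))|\lesssim(1+T)N^{-1+\epsilon}A^{p+1}.
\end{equation}
For $s<1$ we will have $A\sim N^{1-s}$, and then the right-hand side is $o(A^2)$ because $\beta+\epsilon<1$.

Let us explain informally why Lemma \ref{lem:res} holds. The worst interaction has three frequencies of size $N$, all the others being of size one. Bilinear estimates would give only the decay $N^{-1/2}$, even without boundary. On the sublevel set, however, the three wave vectors satisfy
$$
\xi_3\approx\xi_1+\xi_2,\qquad|\xi_3|^2\approx|\xi_1|^2+|\xi_2|^2.
$$
So $\xi_1$ and $\xi_2$ are almost orthogonal, and the three waves move in linearly independent directions of space-time. A trilinear Kakeya inequality then provides the missing $N^{-1/2}$. That inequality only requires the mass of each wave to move in an approximately constant direction, which can be checked without a parametrix. When there are four or more large frequencies, the waves may be parallel. We then use a virial identity, together with the vanishing of $\cM$ on parallel interactions of four waves.

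Lemmas \ref{lem:corr} and \ref{lem:higher} are proved in Section \ref{sec:prelim}. Sections \ref{sec:virial} and \ref{sec:trans} contain the space-time estimates, from which Lemma \ref{lem:res} is deduced in Section \ref{sec:res}. Both theorems are proved in Section \ref{sec:thm}.

\section{Multilinear estimates}

\subsection{Preliminaries and proof of Lemmas \ref{lem:corr} and \ref{lem:higher}}\label{sec:prelim}

As in \cite{Anton,BSS08}, we pass to the double $\Sigma$ of $\Omega$ (with $\Sigma=\Omega$ if there is no boundary). Functions are extended as odd functions in the Dirichlet case and as even functions in the Neumann case. The extension commutes with $F$ and with functions of $D$, and it doubles the integrals defining $\Lambda$.

Every boundary point has a smooth conformal chart onto a half-disc, and the transition maps extend by Schwarz reflection. Thus $\Sigma$ has a finite smooth atlas in which
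$$
\Delta_g=c(x)\Delta,\qquad d\mathrm{vol}=c(x)^{-1}dx,
$$
where $\Delta$ is the flat Laplacian and $c$ is Lipschitz. After shrinking and dilating the charts, we have $|c-1|\le1/10$, and we extend $c$ to $\R^2$ with the same bounds. In each chart we fix a smooth cutoff $\psi$, in such a way that the interiors of the sets $\{\psi=1\}$ cover $\Sigma$.

By elliptic regularity and interpolation, $H^\theta$ is the usual Sobolev space on $\Sigma$ for $0\le\theta\le\kappa$. Since $\|h\|_{L^\infty}^2\lesssim\|h\|_{L^2}\|h\|_{H^2}$,
\begin{equation}\label{eq:bernstein}
\|h\|_{L^\infty}\lesssim R\|h\|_{L^2}\quad\text{if $h$ has spectrum in }[0,2R].
\end{equation}
Given a block, we write
$$
\bN=N_3N_4\cdots N_n,\qquad\omega=\max\{m(N_1),m(N_3)\}^2.
$$
Suppose that $u_j=\Pi_{N_j}u_j$. We place $u_1$ in $H^{-\kappa}$ and bound the $H^\kappa$ norm of the remaining product by $\sum_{j\ge2}\|u_j\|_{H^\kappa}\prod_{i\ne1,j}\|u_i\|_{L^\infty}$. This gives
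\begin{equation}\label{eq:product}
\Big|\int_\Sigma\prod_{j=1}^nu_j^{\iota_j}\Big|\lesssim\Big(\frac{N_2}{N_1}\Big)^\kappa\bN\prod_{j=1}^n\|u_j\|_{L^2}.
\end{equation}
We will combine this with $\|\Pi_Ru\|_{L^2}\lesssim\|u\|_I/(Rm(R))$ and with
\begin{equation}\label{eq:weights}
\omega\Big(\frac{N_2}{N_1}\Big)^\kappa\bN\prod_{j=1}^n\frac1{N_jm(N_j)}\lesssim\frac1{N_1^2}\Big(\frac{N_1}N\Big)^\beta,\qquad N_1\ge N.
\end{equation}
To check \eqref{eq:weights}, note that $\omega/\prod_jm(N_j)$ is at most $m(N_1)^{-2}m(N_3)^{4-n}\le m(N_1)^{1-p}$ when $s<1$. When $s>1$, it is at most $m(N_1)/m(N_2)\lesssim(N_1/N_2)^{s-1}$. There are $O(\log^n(2N_1))$ blocks with a given $N_1$, and we absorb this factor into $N_1^\epsilon$.

For a multiplier $M$ on a block, let $\|M\|_\otimes$ be the infimum of the total variation of the measures $\mathbf m$ such that
$$
M=\int\prod_{j=1}^nb_j(\mu_j,z)\,d\mathbf m(z),\qquad|b_j|\le1.
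$$
This norm is submultiplicative. The operators $b_j(D,z)$ preserve spectral supports, commute with the linear flow and do not increase $L^2$ norms. Therefore $M$ can be removed from each of our estimates at the cost of a factor $\|M\|_\otimes$. A similar separation of variables is used in \cite{Hani}.

\begin{lem}\label{lem:mult}
On a block with $N_1\ge N$, let
$$
d_{ij}=\frac{\iota_if(\mu_i)+\iota_jf(\mu_j)}{\iota_i\mu_i^2+\iota_j\mu_j^2},\qquad i<j,
$$
extended by continuity. Then
$$
\|d_{ij}\|_\otimes\lesssim m(N_i)^2,\qquad\|\chi(\Phi/K)\|_\otimes\lesssim1,\qquad\|\sigma\|_\otimes\lesssim\omega,\qquad\|\Mres\|_\otimes\lesssim\omega N_3^2.
$$
\end{lem}

\begin{proof}
If $N_i<N$, then $d_{ij}=1$. Let $N_i\ge N$. If $N_j\ge N_i/4$, then $m(N_i)^{-2}d_{ij}$ is a function of $(\mu_i/N_i,\mu_j/N_i)\in[1/8,4]^2$ with uniformly bounded derivatives of each order. We cut it off and expand it in a Fourier series. If $N_j\le N_i/8$, we expand the reciprocal of the denominator in powers of $\mu_j^2/\mu_i^2$ and use $f(\mu_j)\lesssim f(N_i)$. This proves the first bound.

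For $h\in H^1(\R)$, Fourier inversion gives $\|h(\Phi/K)\|_\otimes\lesssim\|\hat h\|_{L^1}<\infty$. This applies to $\chi(x)$, $x\chi(x)$ and $(1-\chi(x))/x$. Finally,
$$
\cM=d_{12}\Phi+b,\qquad b=\sum_{j\ge3}\iota_j\big(f(\mu_j)-d_{12}\mu_j^2\big),\qquad\|b\|_\otimes\lesssim\omega N_3^2\sim\omega K.
$$
Inserting this into the definitions of $\sigma$ and $\Mres$ gives the last two bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
By Lemma \ref{lem:mult}, \eqref{eq:product} and \eqref{eq:weights}, each block contributes $O(N_1^{-2}(N_1/N)^\beta\|u\|_I^n)$. We sum over $N_1\ge N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:higher}]
We first show that
\begin{equation}\label{eq:F}
\|\Pi_RF(u)\|_{L^2}\lesssim\frac{R^{\epsilon}\jap{R/N}^\beta}{Rm(R)}\|u\|_I^p.
\end{equation}
Pair $F(u)$ with a unit vector in the range of $\Pi_R$. By \eqref{eq:product}, a block contributes at most a multiple of
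$$
\Big(\frac{N_2}{N_1}\Big)^\kappa\frac{R\,\|u\|_I^p}{N_1N_2\prod'm(N_j)}\lesssim\frac{R\jap{N_1/N}^\beta}{N_1^2m(N_1)}\|u\|_I^p,
$$
where $\prod'$ runs over the $p$ copies of $u$. Here we used $\prod'm(N_j)\ge m(N_1)^p$ if $s<1$, and $\prod'm(N_j)\ge m(N_2)$ if $s>1$. Since $\beta+\max\{1-s,0\}<3/2$, summation over $N_1\ge R$ gives \eqref{eq:F}.

Now we repeat the previous proof with one copy of $u$ replaced by $F(u)$. The contribution of a block becomes
\begin{equation}\label{eq:blockR}
O\big(N_1^{-2+\epsilon}(N_1/N)^{2\beta}\|u\|_I^{2p}\big),
\end{equation}
which sums to the required bound. For the first term of $\mathcal R$, let $G=PF(Pu)$. As $\int F(Pu)\bar G$ is real, this term equals $\im\Lambda(\mathbf 1_{N_1\ge N};u,\dots,u,G)$. The function $G$ satisfies the bound \eqref{eq:F} and has spectrum below $N$. Moreover $1\lesssim\omega(N_1/N)^\beta$, because $p-1\ge2$. So each block again contributes \eqref{eq:blockR}.
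\end{proof}

\subsection{Virial estimates}\label{sec:virial}

When $c=1$, the first bound in the next lemma is the interaction estimate of Planchon and Vega \cite{PV} and of Colliander, Grillakis and Tzirakis \cite{CGT}. Planchon \cite{Planchon} used such identities on three-dimensional domains. We need a version with a Lipschitz coefficient.

\begin{lem}\label{lem:virial}
Let $|c-1|\le1/10$ and $|\nabla c|\lesssim1$ on $\R^2$, let $R\ge1$, and let $J$ be an interval with $|J|\lesssim1/R$. Call $w\in C^1(J;H^2(\R^2))$ admissible if
$$
\|w\|_{L^2}+R^{-2}\|w\|_{H^2}+R^{-1}\|(i\partial_t+c\Delta)w\|_{L^2}\lesssim1\quad\text{on }J.
$$
If $w$ and $w'$ are admissible and $B$ is a disc of radius $\ell\gtrsim R^{-1/2}$, then
$$
\|w\overline{w'}\|_{L^2(J;H^{1/2})}\lesssim R^{1/2},\qquad\int_J\int_B|\nabla w|^2\,dx\,dt\lesssim\ell R.
$$
\end{lem}

\begin{proof}
Let $G=(i\partial_t+c\Delta)w$ and $\mathbf j=2c\im(\bar w\nabla w)$. Then
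\begin{equation}\label{eq:mass}
\partial_t|w|^2+\dv\mathbf j=2\im\big(\bar w(G+\nabla c\cdot\nabla w)\big).
\end{equation}
For a real weight $a=a(x_1)\in W^{2,\infty}$, integration by parts gives
\begin{align}
\frac d{dt}\int a\,\mathbf j_1&=-2\re\int\overline{(c\Delta w-G)}\,\big(2ac\,\partial_1w+\partial_1(ac)w\big)\notag\\
&=4\int c^2a'|\partial_1w|^2+\int c^2a''\partial_1|w|^2+O\big(R^2\|a\|_{L^\infty}+R\|a'\|_{L^\infty}\big).\label{eq:virial}
\end{align}
The error collects the terms containing $G$ or $\nabla c$. Choose $a$ nondecreasing, with $a'\ge1/\ell$ on $B$ and $|a^{(i)}|\lesssim\ell^{-i}$ for $i=0,1,2$. Then the last two terms in \eqref{eq:virial} are $O(R^2)$, and $\int a\,\mathbf j_1=O(R)$. Integrating over $J$, and doing the same in the variable $x_2$, we get the second estimate.

For the first one, set
$$
\varrho=\int|w|^2dx_2,\qquad\jmath=\int\mathbf j_1\,dx_2,\qquad h=\partial_1|w|^2,\qquad a(t,x_1)=\int_{-\infty}^{x_1}\varrho.
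$$
Then $|a|\lesssim1$, $|a'|\lesssim R$ and, by \eqref{eq:mass}, $\partial_ta=-\jmath+O(R)$. Thus \eqref{eq:virial} yields
$$
\frac d{dt}\int a\jmath\,dx_1=\int\Big[4\varrho\int c^2|\partial_1w|^2dx_2-\jmath^2+\int h\,dx_2\int c^2h\,dx_2\Big]dx_1+O(R^2).
$$
We have $4c^2|w|^2|\partial_1w|^2=\mathbf j_1^2+c^2h^2$. By Cauchy-Schwarz, the first two terms in the bracket therefore add up to at least $(\int c|h|\,dx_2)^2\ge0.81(\int|h|\,dx_2)^2$. Since $|c^2-1|\le0.21$, the third is at least $-0.21(\int|h|\,dx_2)^2$. Hence the bracket is at least $0.6(\partial_1\varrho)^2$, and
$$
\int_J\int_\R\xi_1^2\,\big|\widehat{|w|^2}(t,\xi_1,0)\big|^2d\xi_1\,dt\lesssim R.
$$
Averaging over rotations gives $\||w|^2\|_{L^2(J;\dot H^{1/2})}^2\lesssim R$. The low frequencies of $|w|^2$ are controlled by its $L^1$ norm, and polarization completes the proof.
\end{proof}

From now on, a \emph{free wave} is a function $e^{it\Delta_g}h$ on $\R\times\Sigma$ with $\|h\|_{L^2}\le1$.

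\begin{cor}\label{cor:virial}
Let $u,v$ be free waves with spectrum in $[0,2R]$, and let $|J|\lesssim1/R$. On $J\times\Sigma$,
\begin{equation}\label{eq:half}
\|u\bar v\|_{L^2H^{1/2}}\lesssim R^{1/2},\qquad\|\bar v\Delta_gu-u\Delta_g\bar v\|_{L^2H^{-1/2}}\lesssim R^{3/2},\qquad\|u\|_{L^5}\lesssim R^{1/5}.
\end{equation}
Suppose also that $u=\Pi_Ru$. If $B$ is a coordinate disc of radius $\ell\gtrsim R^{-1/2}$ with $2B\subset\{\psi=1\}$, then
\begin{equation}\label{eq:smoothing}
\int_J\int_B|u|^2\lesssim\ell/R.
\end{equation}
If in addition $v$ has spectrum in $[0,R/4]$, then
\begin{equation}\label{eq:bilinear}
\|uv\|_{L^2(J\times\Sigma)}\lesssim1.
\end{equation}
\end{cor}

\begin{proof}
In each chart, $\psi u$ and $R^{-1}\partial_i(\psi u)$ are admissible, because $\|u\|_{H^3}\lesssim R^3$ and $c$ is Lipschitz. The same holds for $v$. This gives the first bound in \eqref{eq:half}. It also gives the second, since
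$$
(\bar v\Delta_gu-u\Delta_g\bar v)\,d\mathrm{vol}=\dv(\bar v\nabla u-u\nabla\bar v)\,dx.
$$
As $H^{1/2}\subset L^4$, we have $\|u\|_{L^4L^8}\lesssim R^{1/4}$. Interpolation with $L^\infty L^2$ gives the third bound.

Next, write $u=R^{-2}\Delta_g\tilde u$, where $\tilde u$ is a free wave. Multiplying by $\bar u$ and by a cutoff adapted to $B$, and integrating by parts, we get
$$
\int_B|u|^2\lesssim R^{-2}\|\nabla\tilde u\|_{L^2(2B)}\big(\|\nabla u\|_{L^2(2B)}+\ell^{-1}\big).
$$
By Lemma \ref{lem:virial}, the integral over $J$ is $O(\ell/R+R^{-2}\ell^{-1/2})=O(\ell/R)$.

Finally, the multiplier $(\mu^2-\mu'^2)^{-1}$ has $\otimes$-norm $O(R^{-2})$ on $[R,2R)\times[0,R/4]$. The second bound in \eqref{eq:half} then gives $\|u\bar v\|_{L^2H^{-1/2}}\lesssim R^{-1/2}$. Interpolating with the first, we obtain \eqref{eq:bilinear}.
\end{proof}

\subsection{Transversal interactions}\label{sec:trans}

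The next lemma is a form of the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT}. The proof is Guth's argument for Lipschitz tubes \cite{Guth}, with fluxes in place of numbers of tubes. Related inequalities for fields with integrable divergence appear in \cite{Serre}. The use of inequalities of Loomis-Whitney type for resonant interactions comes from \cite{BHHT}.

\begin{lem}[Kakeya inequality for vector fields]\label{lem:kakeya}
Let $C_0\ge1$ and $L\in\mathbb N$, and let $\delta\le1/(2C_0)$ be dyadic. For $j=1,2,3$, let $\rho_j\ge0$ be a $C^1$ function and $X_j$ a $C^1$ vector field on $\R^3$, with $|X_j-\rho_je_j|\le C_0\delta\rho_j$. Then
$$
\int_{\R^3}(\rho_1\rho_2\rho_3)^{1/2}\lesssim_{C_0,L}\prod_{j=1}^3\big(\|\rho_j\|_{L^1}+\|\dv X_j\|_{L^1}+\delta^L\|\nabla\rho_j\|_{L^\infty}\big)^{1/2}.
$$
\end{lem}

\begin{proof}
We use nested grids of cubes of sides $1,\delta,\dots,\delta^L$. For a cube $Q$ of side $h$, let
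$$
a_j(Q)=\int_{3Q}\big(h^{-1}\rho_j+|\dv X_j|\big).
$$
Let $q\subset Q$ be a cube of side $\delta h$, and let $\mathrm{pr}_j$ be the projection along $e_j$. Denote by $b_j(q)$ the integral of $h^{-1}\rho_j+|\dv X_j|$ over the tube $3Q\cap\mathrm{pr}_j^{-1}(\mathrm{pr}_j(5q))$.

Take a cutoff $\phi\ge0$ equal to $1$ on $\mathrm{pr}_j(3q)$ and supported in $\mathrm{pr}_j(5q)$, with $|\nabla\phi|\lesssim(\delta h)^{-1}$. Writing $z'=\mathrm{pr}_jz$, the flux $\Psi(z_j)=\int\phi\,X_j\cdot e_j\,dz'$ is comparable to $\int\phi\rho_j\,dz'$. Moreover,
$$
\Psi'=\int(\phi\dv X_j+\nabla\phi\cdot X_j)\,dz',\qquad|\nabla\phi\cdot X_j|\lesssim h^{-1}\rho_j.
$$
Bounding $\Psi$ by its mean plus its variation along the tube, we get $\Psi\lesssim b_j(q)$ there. Hence $a_j(q)\lesssim b_j(q)$.

The number $b_j(q)$ depends only on $\mathrm{pr}_j(q)$, and its sum over these projections is $O(a_j(Q))$. By the discrete Loomis-Whitney inequality,
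$$
\sum_{q\subset Q}\prod_ja_j(q)^{1/2}\lesssim\prod_ja_j(Q)^{1/2}.
$$
Let $\bar\rho_j$ be the average of $\rho_j$ on the cubes of side $\delta^L$. On such a cube $q$, we have $\int_q\prod_j\bar\rho_j^{1/2}\le\prod_ja_j(q)^{1/2}$. Iterating $L$ times and summing over the unit cubes,
$$
\int\prod_j\bar\rho_j^{1/2}\lesssim\prod_j\big(\|\rho_j\|_{L^1}+\|\dv X_j\|_{L^1}\big)^{1/2}.
$$
It remains to replace $\bar\rho_j$ by $\rho_j$, one factor at a time. For this we use $|\rho_j^{1/2}-\bar\rho_j^{1/2}|^2\lesssim\delta^L\|\nabla\rho_j\|_{L^\infty}$ and apply Cauchy-Schwarz to the other two factors.
\end{proof}

Fix a block on which $\Mres\not\equiv0$. Since $|\Phi|\le K$ at some point of it, we have $N_1^2\le4nN_2^2$. Let $\delta\sim N_1^{-\epsilon'}$ be dyadic, where $\epsilon'>0$ is small. As $N_1\ge N\gg1$, we may assume that $\delta$ is smaller than any fixed constant. In expressions such as $\delta^{-C}$, the exponent does not depend on $\epsilon'$.

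\begin{lem}[Transversal interactions]\label{lem:trans}
Let $k\in\{3,4\}$ and $r=\delta N_k$. Assume that $\iota_1+\dots+\iota_k\ne0$ and $N_{k+1}\le r$. If $k=4$, assume also that $N_4\ge\delta^2N_1$. Let $u_j=\Pi_{N_j}u_j$, $1\le j\le n$, be free waves. Suppose that, for $j\le k$, the spectrum of $u_j$ lies in $[\lambda_j,\lambda_j+r]$, where $\lambda_j$ has size $N_j$ and
\begin{equation}\label{eq:resonance}
\Big|\sum_{j\le k}\iota_j\lambda_j^2\Big|\le2\varepsilon_0N_1N_3.
\end{equation}
Then, for $|J|=1/N_1$,
$$
\int_J\Big|\int_\Sigma\prod_{j=1}^nu_j^{\iota_j}\Big|\,dt\lesssim\delta^{-C}N_3^{-2}\bN.
$$
\end{lem}

\begin{proof}
Since $r\ge\delta^3N_3$, any contribution of size $O(r^{-2}\bN)$ is acceptable. By \eqref{eq:bernstein}, the left-hand side is $O(\bN/N_1)$, so we may assume that $r^2\ge N_1$. Set
$$
\ell=r/N_1,\qquad\tau=\ell/N_1,\qquad\text{so that}\quad\ell r\ge1,\quad N_1^{-1/2}\le\ell\le\delta.
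$$

\noindent\textit{Step 1. Localization in phase space.} Take a partition of unity $\sum_\alpha\phi_\alpha=1$ and cutoffs $\psi_\alpha$ equal to $1$ on the support of $\phi_\alpha$, all smooth at scale $\ell$. We require $\psi_\alpha$ to be supported in a coordinate disc $B_\alpha$ of centre $x_\alpha$ and radius $\ell$. The discs $4B_\alpha$ have bounded overlap, and each lies in the set $\{\psi=1\}$ of its chart. Then
\begin{equation}\label{eq:localized}
\int_\Sigma\prod_{j=1}^nu_j^{\iota_j}=\sum_\alpha\int_{\R^2}W_\alpha\prod_{j\le k}(\psi_\alpha u_j)^{\iota_j}dx,\qquad W_\alpha=c^{-1}\phi_\alpha\prod_{j>k}(\psi u_j)^{\iota_j}.
\end{equation}
Let $\gamma_\alpha=c(x_\alpha)^{1/2}$. Truncating the values of $c$, we obtain a Lipschitz function $c_\alpha$ which equals $c$ on $B_\alpha$ and satisfies $c_\alpha=\gamma_\alpha^2+O(\ell)$ on $\R^2$.

Let $\vartheta$ be a real smooth function supported in the unit disc, with $\sum_{y\in\mathbb Z^2}\vartheta^2(\cdot-y)=1$. For $\nu\in r\mathbb Z^2$, let $P_\nu$ be the Fourier multiplier with symbol $\vartheta((\xi-\nu)/r)$. For a Lipschitz function $a$,
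\begin{equation}\label{eq:comm}
\sum_\nu\|[a,P_\nu]h\|_{L^2}^2\lesssim r^{-2}\|\nabla a\|_{L^\infty}^2\|h\|_{L^2}^2.
\end{equation}
Indeed, $[a,P_\nu]h(x)=\int e^{i\nu\cdot y}H_x(y)\,dy$, where $H_x(y)=r^2\check\vartheta(ry)(a(x)-a(x-y))h(x-y)$. Parseval's identity on squares of side $2\pi/r$ bounds the sum of the squared moduli by $Cr^{-2}\int\jap{ry}^4|H_x(y)|^2dy$. Integration in $x$ gives \eqref{eq:comm}. The same proof applies to $P_\nu^2$.

Fix $j\le k$ and write $\lambda=\lambda_j$. For a large constant $C_1$, define
$$
\mathcal V_{j,\alpha}=\big\{\nu\in r\mathbb Z^2:\ |\gamma_\alpha|\nu|-\lambda|\le C_1r\big\},\qquad Q_{j,\alpha}=1-\sum_{\nu\in\mathcal V_{j,\alpha}}P_\nu^2.
$$
We claim that
\begin{equation}\label{eq:elliptic}
\Big(\sum_\alpha\|Q_{j,\alpha}\psi_\alpha u_j\|_{L^2}^2\Big)^{1/2}+N_j^{-1}\sup_\alpha\|Q_{j,\alpha}\psi_\alpha u_j\|_{L^\infty}\lesssim\frac1{\ell r}.
\end{equation}
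Write $Q=Q_{j,\alpha}$. Let $Z$ be the norm of $h\mapsto(Q\psi_\alpha h)_\alpha$, as a map from the functions with spectrum in $[\lambda,\lambda+r]$ to $\ell^2_\alpha L^2$. With $a=\gamma_\alpha^2/c_\alpha-1=O(\ell)$, we have
$$
(\gamma_\alpha^2\Delta+\lambda^2)Q\psi_\alpha h=\gamma_\alpha^2Q[\Delta,\psi_\alpha]h+Q\psi_\alpha(\Delta_g+\lambda^2)h+aQ\psi_\alpha\Delta_gh+[Q,a]\psi_\alpha\Delta_gh.
$$
Since $[P_\nu^2,a]=P_\nu[P_\nu,a]+[P_\nu,a]P_\nu$, estimate \eqref{eq:comm} and its dual give $\|[Q,a]\|_{L^2\to L^2}\lesssim1/r$. If $\|h\|_{L^2}=1$, the $\ell^2_\alpha L^2$ norm of the right-hand side is therefore
$$
\lesssim\frac\lambda\ell+Zr\lambda+Z\ell\lambda^2+\frac{\lambda^2}r\lesssim r\lambda\Big(Z+\frac1{\ell r}\Big),
$$
uniformly in $C_1$. On the support of the symbol of $Q$, we have $|\gamma_\alpha^2|\xi|^2-\lambda^2|\ge(C_1-2)r\lambda$. Taking $C_1$ large, we obtain $Z\lesssim(\ell r)^{-1}$. The same identity now gives $\|\Delta Q\psi_\alpha h\|_{L^2}\lesssim\lambda^2(\ell r)^{-1}$, and the $L^\infty$ bound in \eqref{eq:elliptic} follows.

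Now let $j>k$, so that $N_j\le r$. Let $R=C_1r$, and let $S$ be a smooth Fourier cutoff which vanishes for $|\xi|\le R$ and equals $1$ for $|\xi|\ge2R$. Let $Z'$ be the supremum of $\|S\psi h\|_{L^\infty}$ over unit vectors $h=\Pi_{N_j}h$. We apply $\Delta^{-1}S$ to
$$
\Delta(\psi h)=2\dv(h\nabla\psi)-h\Delta\psi+c^{-1}\psi\Delta_gh.
$$
Using \eqref{eq:bernstein} and $\|[S,c^{-1}]\|_{L^\infty\to L^\infty}\lesssim1/R$, we find
$$
Z'\lesssim\frac{N_j}R+\frac{N_j^2}{R^2}\Big(Z'+\frac{N_j}R\Big).
$$
Thus $Z'\lesssim N_j/r$ if $C_1$ is large. Also $\|S(c^{-1}\phi_\alpha)\|_{L^\infty}\lesssim(\ell r)^{-1}$. Applying $1-S$ to each factor of $W_\alpha$ therefore produces a function $W_\alpha^0$, with Fourier support in $|\xi|\lesssim r$, such that
$$
\|W_\alpha^0\|_{L^\infty}+\ell r\|W_\alpha-W_\alpha^0\|_{L^\infty}\lesssim N_{k+1}\cdots N_n.
$$

In \eqref{eq:localized}, we replace $W_\alpha$ by $W_\alpha^0$ and each $\psi_\alpha u_j$ by $(1-Q_{j,\alpha})\psi_\alpha u_j$. To estimate the errors, we put the factors $j=1,2$ in $\ell^2_\alpha L^2$ and the others in $L^\infty$. Their total is $O(|J|(\ell r)^{-1}\bN)=O(r^{-2}\bN)$, which is acceptable. Split $J$ into intervals $J'$ of length $\tau$, and set $v_j=P_{\nu_j}^2\psi_\alpha u_j$. It remains to bound $N_{k+1}\cdots N_n\,\mathcal S$, where
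$$
\mathcal S=\sum_{\alpha,J'}\ \sum_{\nu_1,\dots,\nu_k}\int_{J'}\int_{\R^2}|v_1\cdots v_k|\,dx\,dt
$$
and the inner sum is over $\nu_j\in\mathcal V_{j,\alpha}$ with $\sum_{j\le k}\iota_j\nu_j=O(r)$.

\medskip
\noindent\textit{Step 2. Properties of the pieces.} By \eqref{eq:resonance}, the signs $\iota_1,\dots,\iota_k$ are not all equal. Since their sum is not zero, exactly one of them, say $\iota_d$, differs from the rest. For every term of $\mathcal S$, we thus have $\gamma_\alpha|\nu_j|=\lambda_j+O(r)$ and
\begin{equation}\label{eq:geometry}
\nu_d=\sum_{j\ne d}\nu_j+O(r),\qquad\Big||\nu_d|^2-\sum_{j\ne d}|\nu_j|^2\Big|\le3\varepsilon_0N_1N_3.
\end{equation}

Each piece solves
$$
(i\partial_t+c_\alpha\Delta)v_j=G_j:=P_{\nu_j}^2\big(c[\Delta,\psi_\alpha]u_j\big)+[c_\alpha,P_{\nu_j}^2]\Delta(\psi_\alpha u_j).
$$
Define the local masses
$$
\mathfrak e_{j,\alpha}(t)=\int_{2B_\alpha}\big(|u_j|^2+N_1^{-4}|\Delta_gu_j|^2\big),\qquad\text{so that}\quad\sum_\alpha\mathfrak e_{j,\alpha}(t)\lesssim1.
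$$
Caccioppoli's inequality gives $\int_{B_\alpha}|\nabla u_j|^2\lesssim N_1^2\mathfrak e_{j,\alpha}$. Since $N_1/\ell=N_1^2/r=1/\tau$, it follows from \eqref{eq:comm} that
\begin{equation}\label{eq:pieces}
\sum_{\nu_j}\big(\|v_j\|_{L^2}^2+\tau^2\|G_j\|_{L^2}^2\big)\lesssim\mathfrak e_{j,\alpha}(t).
\end{equation}

\medskip
\noindent\textit{Step 3. Four waves.} Let $k=4$. Then $\ell\ge\delta^3$, so $\mathcal S$ has $O(\delta^{-C})$ terms. Let $a,b,e$ be the indices other than $d$. By \eqref{eq:geometry} and $N_2^2\ge N_1^2/(4n)$,
$$
|\nu_a-\nu_b|^2+|\nu_b-\nu_e|^2+|\nu_e-\nu_a|^2=3\sum_{j\ne d}|\nu_j|^2-\Big|\sum_{j\ne d}\nu_j\Big|^2\ge\frac{N_1^2}{5n}.
$$
We may thus assume that $|\nu_a-\nu_b|^2\ge N_1^2/(15n)$. Then
$$
|\nu_d|^2-|\nu_e|^2\ge\tfrac12|\nu_a-\nu_b|^2-3\varepsilon_0N_1^2\gtrsim N_1^2.
$$
So both $v_a\bar v_b$ and $v_e\bar v_d$ have Fourier support in $|\xi|\gtrsim N_1$. By \eqref{eq:pieces}, Lemma \ref{lem:virial} applies on $J'$ with the coefficient $c_\alpha$ and $R=1/\tau$. It shows that both products have $L^2(J'\times\R^2)$ norm $O(\ell^{-1/2})$. Hence $\mathcal S\lesssim\delta^{-C}$. This is enough, because $N_5\cdots N_n\le\delta^{-2}N_3^{-2}\bN$.

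\medskip
\noindent\textit{Step 4. Three waves.} Let $k=3$. We must show that $\mathcal S\lesssim\delta^{-C}/N_3$. Let $a,b$ be the indices other than $d$. By \eqref{eq:geometry}, $|\nu_a\cdot\nu_b|\le2\varepsilon_0N_1N_3$, while $|\nu_a||\nu_b|\ge N_1N_3/(4\sqrt n)$. Thus $|\nu_a\wedge\nu_b|\gtrsim N_1N_3$. We also have $|\nu_1-\nu_2|\lesssim N_3$. This follows from the first relation in \eqref{eq:geometry} if $d\ne3$, and if $d=3$ the second relation forces $N_3\sim N_1$. Consequently, the triangle with vertices $\nu_1,\nu_2,\nu_3$ has area $\sim N_1N_3$.

Let $V_j=(1,2\gamma_\alpha^2\nu_j)\in\R^{1+2}$ and $\theta=N_3/N_1$. Let $\mathcal T$ be the matrix with columns $V_1,V_2,\theta V_3$. If $(0,z)=\sum_jy_jV_j$, Cramer's rule gives $|y_1|+|y_2|\lesssim|z|/N_3$ and $|y_3|\lesssim|z|/N_1$. Therefore
\begin{equation}\label{eq:T}
|\det\mathcal T|\sim\theta N_1N_3,\qquad|\mathcal T^{-1}(0,z)|\lesssim|z|/N_3.
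\end{equation}

Take $\varphi(x)=r^2\jap{rx}^{-4}$ and a cutoff $\zeta(t)\ge0$ equal to $1$ on $J'$ and supported in $3J'$, with $|\zeta'|\lesssim1/\tau$. Using convolution in $x$, define
$$
\rho_j=\zeta\,|v_j|^2*\varphi,\qquad X_j=\Big(\rho_j,\ \zeta\,\big(2c_\alpha\im(\bar v_j\nabla v_j)\big)*\varphi\Big).
$$
Since $v_j$ has Fourier support in $|\xi-\nu_j|\le r$,
$$
|v_j|^2+r^{-2}|\nabla v_j-i\nu_jv_j|^2\lesssim|v_j|^2*\varphi.
$$
Moreover, $\varphi*\varphi\lesssim\varphi$ and $|c_\alpha-\gamma_\alpha^2||\nu_j|\lesssim r$. Hence
$$
X_j=\rho_jV_j+(0,z_j),\qquad|z_j|\lesssim r\rho_j=\delta N_3\rho_j.
$$
By \eqref{eq:mass} and $\tau\le\theta$,
$$
\theta^{-1}\|\rho_j\|_{L^1}+\|\dv_{t,x}X_j\|_{L^1}\lesssim\mathfrak a_j(\nu_j):=\frac1\tau\int_{3J'}\big(\|v_j\|_{L^2}^2+\tau^2\|G_j\|_{L^2}^2\big)\,dt.
$$
In view of \eqref{eq:T}, Lemma \ref{lem:kakeya} applies to the densities $(\rho_1,\rho_2,\theta^{-1}\rho_3)\circ\mathcal T$ and the fields $\mathcal T^{-1}X_j\circ\mathcal T$. The gradients of these densities are bounded by a fixed power of $N_1$. Choosing $L$ large in terms of $\epsilon'$ and changing variables, we get
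$$
\int_{J'}\int_{\R^2}|v_1v_2v_3|\lesssim\int(\rho_1\rho_2\rho_3)^{1/2}\lesssim(N_1N_3)^{-1/2}\prod_{j=1}^3\mathfrak a_j(\nu_j)^{1/2}+N_1^{-20}.
$$
The last term is negligible, since $\mathcal S$ has $O(N_1^{10})$ terms. The vector $\nu_3$ takes $O(\delta^{-2})$ values. Once it is fixed, each of $\nu_1,\nu_2$ determines the other up to $O(1)$ choices. By Cauchy-Schwarz and \eqref{eq:pieces},
\begin{equation}\label{eq:S}
\mathcal S\lesssim\frac1{\delta(N_1N_3)^{1/2}}\sum_{\alpha,J'}(\mathfrak b_1\mathfrak b_2\mathfrak b_3)^{1/2}+N_1^{-10},\qquad\mathfrak b_j=\frac1\tau\int_{3J'}\mathfrak e_{j,\alpha}\,dt.
\end{equation}

To sum over $\alpha$ and $J'$, we use the three bounds
$$
\sup_\alpha\sum_{J'}\mathfrak b_1\lesssim1,\qquad\sum_{\alpha,J'}\mathfrak b_2\lesssim\frac1\ell,\qquad\sum_\alpha\sup_{J'}\mathfrak b_3\lesssim1+\frac{|J|N_3}\ell\lesssim\frac1\delta.
$$
The first is \eqref{eq:smoothing}, applied to $u_1$ and $N_1^{-2}\Delta_gu_1$. The second holds because there are $1/\ell$ intervals $J'$. For the third, let $\tilde\psi_\alpha$ be a cutoff equal to $1$ on $2B_\alpha$ and supported in $3B_\alpha$. For a free wave $u$, local conservation of mass gives
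$$
\sum_\alpha\Big|\frac d{dt}\int_\Sigma\tilde\psi_\alpha|u|^2\Big|\lesssim\ell^{-1}\|u\|_{L^2}\|\nabla u\|_{L^2},
$$
and we apply this to $u_3$ and $N_1^{-2}\Delta_gu_3$.

The sum in \eqref{eq:S} is therefore at most $(\sum\mathfrak b_2)^{1/2}(\sum\mathfrak b_1\mathfrak b_3)^{1/2}\lesssim(\ell\delta)^{-1/2}$. As $\ell N_1=\delta N_3$, we conclude that $\mathcal S\lesssim\delta^{-2}/N_3$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:res}}\label{sec:res}

We can now estimate the whole sublevel set. The next lemma plays the role of the frequency-restricted estimates of \cite{COS,Correia}.

\begin{lem}[Frequency-restricted estimate]\label{lem:fre}
If $u_j=\Pi_{N_j}u_j$ are free waves and $|J|\le1/N_1$, then
$$
\int_J|\Lambda(\Mres;u_1,\dots,u_n)|\,dt\lesssim N_1^\epsilon\,\omega\,\bN.
$$
\end{lem}

\begin{proof}
It suffices to prove the bound with $\delta^{-C}$ in place of $N_1^\epsilon$, and then to take $\epsilon'$ small. Recall that $N_2\sim N_1$ and $\|\Mres\|_\otimes\lesssim\omega N_3^2$. Factors that are not mentioned below are estimated by \eqref{eq:bernstein}.

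\medskip
\noindent\textbf{Case A.} $N_4\le\delta N_3$. Split the spectra of $u_1,u_2,u_3$ into intervals $[\lambda_j,\lambda_j+r)$, where $r=\delta N_3$. Since $|\Phi|\le K$ on the support of $\Mres$, only triples satisfying \eqref{eq:resonance} contribute. For each of them, we remove the multiplier and apply Lemma \ref{lem:trans} with $k=3$. There are $O(\delta^{-1})$ values of $\lambda_3$. Given $\lambda_3$, each of $\lambda_1,\lambda_2$ determines the other up to $O(\delta^{-1})$ choices. Cauchy-Schwarz and orthogonality give the result.

\medskip
\noindent\textbf{Case B.} $N_4>\delta N_3$ and $N_3\le\delta N_1$. We apply \eqref{eq:bilinear} to $u_1u_3$ and $u_2u_4$. The resulting bound is $\omega N_3^2N_5\cdots N_n\le\delta^{-1}\omega\bN$.

\medskip
\noindent\textbf{Case C.} $N_4>\delta N_3>\delta^2N_1$. When $n\ge6$, the $L^5$ bound in \eqref{eq:half} gives
\begin{equation}\label{eq:five}
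\int_J\int_\Sigma|u_1\cdots u_n|\lesssim N_1N_6\cdots N_n\le\frac{\delta^{-2}\bN}{N_3N_5}.
\end{equation}

\noindent\textbf{a)} $\iota_1+\dots+\iota_4\ne0$, which forces $n\ge6$. If $N_5>\delta N_4$, then $N_5\ge\delta^2N_3$ and \eqref{eq:five} is sufficient. Otherwise, we split the spectrum of each of $u_1,\dots,u_4$ into $O(\delta^{-3})$ intervals of length $\delta N_4$. As in Case A, only those satisfying \eqref{eq:resonance} contribute, and we apply Lemma \ref{lem:trans} with $k=4$.

\noindent\textbf{b)} $\iota_1+\dots+\iota_4=0$. Divide $\{1,2,3,4\}$ into two pairs $i<j$ and $i'<j'$, each with opposite signs. Then
$$
\cM=\iota_id_{ij}(\mu_i^2-\mu_j^2)+\iota_{i'}d_{i'j'}(\mu_{i'}^2-\mu_{j'}^2)+\sum_{l\ge5}\iota_lf(\mu_l).
$$
The factor $\chi(\Phi/K)$ can be removed by Lemma \ref{lem:mult}. Since $s>1/2$, the function $m(\mu)^2\mu$ is nondecreasing up to constants. So the last sum has $\otimes$-norm $O(\omega N_3N_5)$, and \eqref{eq:five} controls its contribution.

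For the first term, note that $i\le3$ and hence $\|d_{ij}\|_\otimes\lesssim\omega$. Let $W$ be the product of the factors with index at least $5$. By \eqref{eq:bernstein}, $\|W\|_{L^\infty\cap H^1}\lesssim N_5\cdots N_n$. The fractional Leibniz rule and the Sobolev embedding give
$$
\|hW\|_{H^{1/2}}\lesssim\|h\|_{H^{1/2}}\|W\|_{L^\infty}+\|h\|_{L^4}\|W\|_{H^{1/2,4}}\lesssim\|h\|_{H^{1/2}}\|W\|_{L^\infty\cap H^1}.
$$
After removing $d_{ij}$, we bound this term by
$$
\omega\|\bar u_j\Delta_gu_i-u_i\Delta_g\bar u_j\|_{L^2H^{-1/2}}\|u_{i'}\bar u_{j'}\|_{L^2H^{1/2}}N_5\cdots N_n\lesssim\omega N_1^2N_5\cdots N_n\le\delta^{-3}\omega\bN,
$$
using \eqref{eq:half}. The second term is treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Fix a block on which $\Mres\not\equiv0$. As in \cite{BGT}, we divide $[0,T]$ into at most $(1+T)N_1$ intervals $J$ of length at most $1/N_1$. By \eqref{eq:F}, for every $R\le N_1$,
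$$
\|\Pi_Ru\|_{L^\infty(J;L^2)}+\|\Pi_RF(u)\|_{L^1(J;L^2)}\lesssim\frac A{Rm(R)}\Big(1+N_1^{-1+\epsilon}\Big(\frac{N_1}N\Big)^\beta A^{p-1}\Big)\lesssim\frac A{Rm(R)}.
$$
The last step uses $A^{p-1}\le N^{1-\epsilon}$ and $\beta+\epsilon<1$. By Duhamel's formula, $\Pi_Ru$ is then a superposition, of total mass $O(A/(Rm(R)))$, of free waves restricted to subintervals of $J$. Lemma \ref{lem:fre}, applied with $\epsilon/2$, and \eqref{eq:weights} show that the block contributes
$$
O\big((1+T)N_1^{-1+\epsilon/2}(N_1/N)^\beta A^{p+1}\big).
$$
Summing over all blocks with $N_1\ge N$ proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:growth}}\label{sec:thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:growth}]
By time reversal, it is enough to consider $t\ge0$.

\medskip
\noindent\textit{Step 1. Local theory.} If $1<s<\kappa$, then $H^s$ is an algebra. So \eqref{nls} has a unique local solution in $C_tH^s$, which continues as long as its $H^s$ norm stays bounded.

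Let $s_p<s<1$. Blair, Smith and Sogge \cite{BSS12} proved that, for either boundary condition,
$$
\|e^{it\Delta_g}h\|_{L^a([0,1];L^b(\Omega))}\lesssim\|h\|_{H^{1-1/a-2/b}},\qquad\frac3a+\frac2b\le1,\quad b<\infty.
$$
Choose $a>\max\{3,p-1\}$ with $s>1-1/a$. Taking $b$ large and using the Sobolev embedding, we see that the linear flow maps $H^s$ into $L^a([0,1];L^\infty)$. Let $Y=C([0,t_0];H^s)\cap L^a([0,t_0];L^\infty)$. The product rule in $H^s\cap L^\infty$ gives
$$
\|F(u)-F(v)\|_{L^1H^s}\lesssim t_0^{1-(p-1)/a}(\|u\|_Y+\|v\|_Y)^{p-1}\|u-v\|_Y.
$$
As in \cite{BGT}, the contraction principle provides a unique solution in $Y$, with $t_0$ depending only on $\|u_0\|_{H^s}$. The flow map is Lipschitz on bounded sets.

\medskip
\noindent\textit{Step 2. A priori bound.} Let $s$ be as in Section \ref{sec:method}, and let $u$ be a regular solution on $[0,T]$. Since $H^s\subset L^{p+1}$, there is a constant $C_*$, depending only on $\|u_0\|_{H^s}$, such that
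$$
E_1(u_0)\le A^2/8,\qquad A=C_*N^{\max\{1-s,0\}}.
$$
Note that $A^{p-1}=C_*^{p-1}N^\beta$. Choose a dyadic $N$ with $N^{1-\beta-\epsilon}\sim C'(1+T)$, where $C'$ is large in terms of $C_*$ and $\epsilon$. Then $A^{p-1}\le N^{1-\epsilon}$. On any interval $[0,t]\subset[0,T]$ where $\|u\|_I\le A$, estimate \eqref{eq:almost} gives
$$
\frac12\|u\|_I^2\le E_1(u)\le\frac{A^2}8+C(1+T)N^{-1+\epsilon}A^{p+1}\le\frac{A^2}4.
$$
By continuity, $\|u(t)\|_I\le A$ on all of $[0,T]$.

\medskip
\noindent\textit{Step 3. Conclusion.} If $s>1$, we obtain
$$
\|u(t)\|_{H^s}\lesssim N^{s-1}A\lesssim(1+T)^{(s-1)/(1-\epsilon)}.
$$
Together with Step 1, this proves Theorem \ref{thm:growth}. In particular, $H^2$ solutions are global.

If $s<1$, we estimate $Pu$ and $(1-P)u$ separately and use conservation of mass:
$$
\|u(t)\|_{H^s}\lesssim\|u_0\|_{L^2}^{1-s}A^s+N^{s-1}A\lesssim N^{s(1-s)}\lesssim(1+T)^{s(1-s)/(1-\beta-\epsilon)}.
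$$
This is \eqref{eq:main} for $H^2$ solutions, with a constant that depends on the data only through $\|u_0\|_{H^s}$.

Finally, let $u_0\in H^s$ with $s_p<s<1$, and approximate it in $H^s$ by data in $H^2$. The corresponding solutions are uniformly bounded in $H^s$ on $[0,T]$. Step 1 therefore applies to all of them on finitely many consecutive intervals of a common length, and shows that they converge in $C([0,T];H^s)\cap L^a([0,T];L^\infty)$. The limit is the solution with data $u_0$, and it satisfies \eqref{eq:main}. Uniqueness and continuous dependence follow from Step 1 as well.
\end{proof}

\end{document}
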